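\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title{A short proof of the multipartite analogue of Dilworth's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a one-page, self-contained proof of the multipartite Dilworth theorem of Fox and Pham, with better bounds. For $k\ge2$ and $n\ge k^3$, every partially ordered set on $n$ elements has either $k$ subsets $A_1>A_2>\dots>A_k$ of size at least $n/(2k^3)$, or $k$ subsets of size at least $n/(8k^2\log n)$ such that elements of different subsets are incomparable. The previous bound in the first case was $\Omega(n/k^5)$. When $n$ is large in terms of $k$, a short additional argument gives $n/(2k^2)$, which is optimal up to a constant factor.
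\end{abstract}

\section{Introduction}

A subset of a partially ordered set (poset) is a \textit{chain} if any two of its elements are comparable, and an \textit{antichain} if no two are. By Dilworth's theorem \cite{D}, a finite poset with no antichain of size $k$ is a union of at most $k-1$ chains. A poset on $n$ elements therefore has a chain or an antichain of size at least $\sqrt n$. Much larger structures appear if we only prescribe the relations between different sets. For subsets $A,B$ of a poset, write $A>B$ if every element of $A$ is larger than every element of $B$, and call $A$ and $B$ \textit{totally incomparable} if they are disjoint and no element of $A$ is comparable with an element of $B$.

Fox \cite{F} proved that there are always two sets of size $\Omega(n/\log n)$ related in one of these two ways, and that this order of magnitude cannot be improved. Fox, Pach and T\'oth \cite{FPT} showed that in the case $A>B$ the sets can be taken to have linear size. Fox asked whether three sets of size $\Omega(n/\log n)$ can be found, and Fox and Pham \cite{FPh} answered this for any number $k$ of sets. Their main theorem states that for $n\ge(100k)^5$ there are either sets $A_1>\dots>A_k$ of size at least $10^{-4}k^{-5}n$, or $k$ pairwise totally incomparable sets of size at least $n/(40k^2\log n)$. We give a short proof of the following stronger statement.

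\begin{thm}\label{thm:main}
Let $k\ge2$ and $n\ge k^3$ be integers. Every poset $P$ on $n$ elements has disjoint subsets $A_1,\dots,A_k$ such that either
\begin{enumerate}
\item[(i)] $A_1>A_2>\dots>A_k$ and $|A_i|\ge \dfrac{n}{2k^3}$ for all $i$, or
\item[(ii)] $A_1,\dots,A_k$ are pairwise totally incomparable and $|A_i|\ge\dfrac{n}{8k^2\log n}$ for all $i$.
\end{enumerate}
\end{thm}

Theorem \ref{thm:main} also contains the trade-offs between the two cases given in Theorems 2 and 5 of \cite{FPh}. (The hypotheses of the latter force its parameters to satisfy $f(k)\ge8k$ and $g(k)\le1/2$.) For large $n$, the same method gives a better bound in (i).

\begin{thm}\label{thm:sharp}
If $\log n\ge4^k$, then Theorem \ref{thm:main} holds with $n/(2k^2)$ in place of $n/(2k^3)$.
\end{thm}

For $n$ large in terms of $k$, both bounds in Theorem \ref{thm:sharp} are optimal up to absolute constant factors. For (ii), this is shown in \cite{FPh} by stacking $k-1$ copies of a poset from \cite{F}. For (i), take $k-1$ pairwise totally incomparable chains of nearly equal size. This poset has no antichain of size $k$. Any nonempty sets $A_1>\dots>A_k$ lie in a single one of the chains, so one of them has size $O(n/k^2)$.

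The theorem of Fox and Pham has been applied to sets with several partial orders \cite{FPh}, improving a result of Fox and Pach \cite{FP} that was motivated by discrete geometry. Brada\v{c}, Liu, Wu and Xu \cite{BLWX} used it to find large blowups of cliques in incomparability graphs.

The proof in \cite{FPh} first counts triples to pass to a sparse subposet. It then analyzes two recursive algorithms, Condense and Select, the second by an induction on $k$ governed by two auxiliary functions.\footnote{We refer throughout to the arXiv version of \cite{FPh}. As far as we can tell, the last estimate in the proof of Theorem 5 there omits a factor of $k$: Lemma 7 gives sets of size $|Q|/(kf(k)\log|Q|)$, where $|Q|\ge7n/(16k)$ and $f(k)=16(k-1)$, and this guarantees only order $n/(k^3\log n)$. Theorem \ref{thm:main} confirms the bound as stated there.} We keep two of its ideas, credited in place below. The new step is a covering lemma, proved by a single extremal choice: if (ii) fails, then any subset of $P$ lies almost entirely below fewer than $k$ of its elements. By symmetry it also lies almost entirely above fewer than $k$ of its elements, and so it is almost covered by fewer than $k^2$ intervals. No triple counting, recursion or induction is needed.

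We do not know whether the bound $\Omega(n/k^2)$ in (i) already holds when $n$ is polynomial in $k$.

Logarithms are natural. The size thresholds below are real numbers, and no rounding is suppressed.

\section{A multipartite analogue of Dilworth's Theorem}\label{sec:main}

For elements $x,y$ of a poset $P$, let $[x,y)=\{z\in P: x\le z<y\}$. For a subset $B$ of a poset $Q$, let
\[
D[B]=\{z\in Q: z\le b\text{ for some }b\in B\},\qquad
U[B]=\{z\in Q: z\ge b\text{ for some }b\in B\}.
\]
Note that both sets contain $B$.

We deduce Theorem \ref{thm:main} from two lemmas, one for each way in which it could fail. The first is Mirsky's argument \cite{M} applied to long intervals, as at the start of the proof of Lemma 6 in \cite{FPh}. See Tomon \cite{T} and Pach, Rubin and Tardos \cite{PRT} for related results.

\begin{lem}\label{lem:comp}
Let $k\ge2$ and $\ell>0$, and let $P$ be a finite poset with no subsets $A_1>\dots>A_k$ each of size at least $\ell$. Then there is $Q\subseteq P$ with $|Q|\ge|P|/k$ such that $|[x,y)|<\ell$ for all $x,y\in Q$.
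\end{lem}

The second is the covering lemma.

\begin{lem}\label{lem:incomp}
Let $k\ge2$ and $s>0$, and let $Q$ be a nonempty finite poset with no $k$ pairwise totally incomparable subsets each of size at least $s$. Then there is $B\subseteq Q$ with $|B|<k$ and $|D[B]|\ge|Q|-2ks\log|Q|$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\ell=n/(2k^3)$ and $s=n/(8k^2\log n)$, and suppose that (i) and (ii) both fail. Take $Q$ from Lemma \ref{lem:comp}. Applying Lemma \ref{lem:incomp} to $Q$ with the order reversed, and to $Q$ itself, gives sets $X,Y\subseteq Q$ of size at most $k-1$ such that $U[X]$ and $D[Y]$ each miss at most $2ks\log n$ elements of $Q$. Hence $R=U[X]\cap D[Y]$ satisfies
\begin{equation}\label{eq:R}
|R|\ge\frac nk-4ks\log n=\frac{n}{2k}.
\end{equation}
On the other hand, each element of $R$ belongs to $Y$ or to an interval $[x,y)$ with $x\in X$ and $y\in Y$. Since $\ell\ge1/2$,
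\[
|R|\le(k-1)+(k-1)^2\ell\le(k^2-1)\ell<\frac{n}{2k},
\]
a contradiction.
\end{proof}

It remains to prove the two lemmas.

\begin{proof}[Proof of Lemma \ref{lem:comp}]
For $x\in P$, let $h(x)$ be the largest $j\ge0$ for which there are elements $x_0<x_1<\dots<x_j=x$ with $|[x_{i-1},x_i)|\ge\ell$ for $1\le i\le j$. These intervals satisfy $[x_{j-1},x_j)>\dots>[x_0,x_1)$, so $0\le h(x)\le k-1$. Thus $h$ is constant on some set $Q$ of size at least $|P|/k$. As $|[x,y)|\ge\ell$ implies $h(y)>h(x)$, this set is as required.
\end{proof}

The sets $A_i$ in the next proof are a version of those used by the algorithm Condense in \cite{FPh}. A similar logarithmic loss in passing to uniquely covered elements is familiar from the unique coverage problem \cite{DFHS}.

\begin{proof}[Proof of Lemma \ref{lem:incomp}]
Choose a nonempty set $B\subseteq Q$ maximizing
\[
\Phi(B)=|D[B]|-2ks\log|B|.
\]
Then $|D[B]|\ge\Phi(B)\ge\Phi(Q)=|Q|-2ks\log|Q|$, so we only need to show that $|B|<k$.

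If $|B|\ge k$, partition $B$ into sets $B_1,\dots,B_k$, each of size at least $\lfloor|B|/k\rfloor\ge|B|/(2k)$, and let $A_i=D[B]\setminus D[B\setminus B_i]$. The set $B\setminus B_i$ is nonempty, so $\Phi(B)\ge\Phi(B\setminus B_i)$, that is,
\[
|A_i|\ge-2ks\log\left(1-\frac{|B_i|}{|B|}\right)\ge2ks\,\frac{|B_i|}{|B|}\ge s.
\]
For $i\ne j$ we have $A_j\subseteq D[B_j]\subseteq D[B\setminus B_i]$. The last set is closed downwards and is disjoint from $A_i$, so there are no $x\in A_i$ and $y\in A_j$ with $x\le y$. Hence $A_1,\dots,A_k$ are pairwise totally incomparable, contrary to the hypothesis.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{The optimal dependency on $k$}

When $n$ is large, Dilworth's theorem lets us cover almost all of $R$ by $k-1$ intervals rather than $(k-1)^2$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Put $\ell=n/(2k^2)$ and $s=n/(8k^2\log n)$. The assumption $\log n\ge4^k$ gives $\ell\ge2k$ and $4^{k-1}s\le\ell/16$. Suppose that both conclusions fail, and define $Q,X,Y,R$ as in the proof of Theorem \ref{thm:main}. The derivation of (\ref{eq:R}) does not depend on $\ell$, so $|R|\ge n/(2k)=k\ell$.

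The \textit{type} of $z\in R$ is the pair of nonempty sets
\[
\big(\{x\in X:x\le z\},\ \{y\in Y:z\le y\}\big).
\]
Call a type \textit{popular} if at least $s$ elements of $R$ have it. There are at most $4^{k-1}$ types, so at most $\ell/16$ elements of $R$ have an unpopular type.

Order the types by setting $(S,T)\preceq(S',T')$ if $S\subseteq S'$ and $T\supseteq T'$. Comparable elements have comparable types, so an antichain of $k$ popular types would give $k$ pairwise totally incomparable sets of size at least $s$. By Dilworth's theorem, the popular types can therefore be partitioned into at most $k-1$ chains. If one of these chains has least member $(S,T)$ and greatest member $(S',T')$, pick $x\in S$ and $y\in T'$. Every $z\in R$ whose type is in this chain satisfies $x\le z\le y$, so there are at most $\ell+1$ such elements. Altogether,
\[
|R|\le\frac{\ell}{16}+(k-1)(\ell+1)<k\ell,
\]
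a contradiction.
\end{proof}

\end{document}
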